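\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On colored links modulo a single covering move}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each degree $d\geq4$, two local moves $\CM$ and $\CP$ are known to relate all presentations of a $3$--manifold as a simple branched covering of $S^3$. We determine when the crossing change $\CP$ is enough by itself: the ramification link, with the framing pulled back from $S^3$, is a complete invariant. The bound $d\geq 4$ is sharp. We deduce that two colored diagrams of the same manifold with $n$ crossings can be related using $\CM$ only $O(n)$ times, and that this order is optimal.
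\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A link in $S^3$ colored by transpositions that generate the symmetric group $\CS_d$ determines a simple $d$--fold branched covering $f\colon M\to S^3$. For $d\geq3$ every closed connected oriented $3$--manifold arises in this way \cite{Hi,Mo74}. Two local moves of Montesinos leave $M$ unchanged. With $i,j,k,l$ distinct, move $\CM$ inserts three half twists in two parallel strands colored $(ij)$ and $(jk)$, and move $\CP$ changes a crossing between strands colored $(ij)$ and $(kl)$.

Piergallini \cite{Pi91,Pi95} showed that these moves relate any two $3$--fold presentations of $M$ once a trivial fourth sheet is added. Apostolakis \cite{Ap} proved the same for $4$--fold presentations and a fifth sheet, and conjectured the result in all degrees. Bobtcheva and Piergallini \cite{BP} proved the conjecture, with no added sheet when $d\geq4$, and Mukherjea \cite{Mu} later gave a $3$--dimensional proof. These theorems do not say when one of the moves can be dispensed with, or how often it is needed. We answer both questions for $\CM$.

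Let $R\subset M$ be the \emph{ramification link}, where $f$ fails to be locally injective. A framing of $S^3$ pulls back to a framing $\varphi$ of $M\setminus R$ with a standard singularity along $R$.

Theorem~\ref{thm:main} states that for $d\geq4$ two $d$--colored links are related by isotopy and move $\CP$ alone if and only if their triples $(M,R,\varphi)$ are diffeomorphic. This is false for $d=3$.

Theorem~\ref{thm:linear} states that for $d\geq 4$ two connected $d$--colored diagrams of the same manifold, with at most $n$ crossings, are related by isotopy, moves $\CP$, and at most $C_d\,n$ moves $\CM$. The constant $C_d$ does not depend on the manifold, and no sublinear bound holds.

Both theorems are proved in Section~\ref{sec:moves}. The plan is to work in $M$ rather than in $S^3$. Seen from $M$, move $\CP$ is a regular homotopy fixing $R$, while $\CM$ is a band surgery on $R$. In Section~\ref{sec:bands} we show that the outcome of $\CM$ depends, modulo $\CP$, only on the band and a sign. We then use spanning surfaces, in the manner of Gordon and Litherland \cite{GL}, to cancel the bands against each other. The technical work is in Section~\ref{sec:deform}, where a regular homotopy is made constant near a graph. This is where the fourth sheet is needed. The theorem of \cite{BP} is used only for $M=S^3$.

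The pulled back framing goes back at least to Hilden, Montesinos and Thickstun \cite{HMT}, who made $R$ an unknot and deduced that $M$ is parallelizable. The view of $\CM$ and $\CP$ as a cusp and a node of a branch surface is taken from \cite{Pi95}. Theorem~\ref{thm:main} may be read as an analogue, for branched coverings of fixed degree, of the Smale--Hirsch classification of immersions \cite{Sm,Hir}.

\section{Preliminaries}\label{sec:prel}

Manifolds and maps are smooth, diffeomorphisms preserve orientation, and $M$ is a closed connected oriented $3$--manifold. A \emph{$d$--colored link} is a link in $S^3$ with a homomorphism of its group onto $\CS_d$, taken up to conjugacy, that sends meridians to transpositions. We always assume $d\geq3$. See \cite{BE} for background.

\begin{thm}[{\cite[Theorem 3]{BP}, \cite[Theorem 1.2]{Mu}}]\label{thm:BP}
For $d\geq4$, two $d$--colored links represent diffeomorphic oriented manifolds if and only if they are related by colored isotopy and the moves $\CM$ and $\CP$.
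\end{thm}

By Cerf's theorem \cite{Ce}, a diffeomorphism of $S^3$, or of a ball relative to its boundary, is isotopic to the identity. If a diffeomorphism of a ball relative to its boundary preserves a rational tangle, the isotopy can be chosen to preserve the tangle too, as one sees by cutting along the disk that separates the strands. For this reason we never need to specify an isotopy between two rational tangles of the same slope.

\subsection{Coverings as maps}

Let $R\subset M$ be a nonempty link with tubular neighborhood $\nu$. Let $q\colon\nu\to\nu^{(2)}$ be the quotient by $\pm1$, given in each normal disk by $z\mapsto z^2$. A \emph{covering ramified along $R$} is a map $f\colon M\to S^3$ of degree $d$ which is an orientation preserving local diffeomorphism off $R$, and which near $R$ is $q$ followed by a local diffeomorphism. It is \emph{generic} if $f|R$ is injective. Generic coverings are the ones described by colored links.

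A \emph{regular homotopy} is a path of coverings ramified along $R$. We write $X(R)$ for the set of regular homotopy classes. In a generic regular homotopy $f(R)$ moves by isotopy, except for finitely many crossing changes between strands that involve disjoint pairs of sheets. Conversely, move $\CP$ is obtained by moving the map on two sheets only. So regular homotopy amounts to colored isotopy and move $\CP$.

The choices of $\nu$ form a contractible space, so $X(R)$ does not depend on $\nu$. An isotopy from $R$ to $R'$ induces a bijection $X(R)\to X(R')$ by precomposition. An isotopy of $M$ that preserves $R$ throughout induces the identity.

\subsection{Branched framings}

Let $F$ be a codimension $2$ submanifold, orientable or not, of an oriented manifold $N$. Define an oriented bundle $E_F$ over $N$ by gluing $T(N\setminus F)$ to $q^*T\nu^{(2)}$ by $dq$. A \emph{branched framing} of $(M,R)$ is a homotopy class of oriented trivializations of $E_R$. Since $w_2(E_R)$ is dual to $R$, one exists exactly when $R$ is null-homologous mod $2$; compare \cite{SS}. The derivative of a covering $f$ identifies $E_R$ with $f^*TS^3$. A fixed framing of $S^3$ therefore gives a branched framing $\varphi(f)$, which depends only on the class of $f$ in $X(R)$.

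Fix a spin structure on $M$. Comparing it with a branched framing $\varphi$ gives a class
\[\xi(\varphi)\in H^1(M\setminus R;\Z/2).\]
This class is $1$ on meridians, because $dq$ makes one full turn along a meridian. We put $\xi(f)=\xi(\varphi(f))$. Branched framings form a torsor under $[M,SO(3)]$, so those with a given $\xi$ form a torsor under $\pi_3(SO(3))=\Z$. A generator of this group changes relative Pontryagin numbers by $\pm4$.

A \emph{spanning surface} is a compact surface $S\subset M$ with $\partial S=R$, not necessarily connected or orientable. Intersection with $S$ defines a class in $H^1(M\setminus R;\Z/2)$ that is $1$ on meridians, and every such class arises in this way.

\subsection{Move $\CM$ seen from above}

Let $P(z,t)=(z^3-3z,t)$ for $z\in\mathbb C$ and $t\in[0,1]$. Let $U$ be the product of a large disk with $[0,1]$, and let $W=P^{-1}(U)$. For $\eps=\pm1$, let $c(t)$ run once around the unit circle in the direction $\eps$, with $c=1$ near the ends and $c(1-t)=\overline{c(t)}$. Put
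\[P_\eps(z,t)=(z^3-3c(t)z,\;t),\]
where $c$ is slowly damped to $1$ for large $|z|$, so that $P_\eps=P$ near $\partial W$. The critical points are $\pm c^{1/2}$ and the critical values are $\mp2c^{3/2}$. Replacing $P$ by $P_\eps$ thus inserts $\eps$ half twists in the ramification tangle and $3\eps$ in the branch tangle. This is move $\CM$.

Join $P$ to $P_\eps$ using $c_s(t)=1-s+sc(t)$. The ramification set sweeps out the surface $z^2=c_s(t)$, which has a single saddle. So the ramification tangle changes by surgery on a band $b_\eps$ with core $[-1,1]\times\{\frac12\}$. The dual band has core $[-i,i]\times\{\frac12\}$.

Now let $b$ be any band on $R$, with core $a$ and dual band $b^*$. Let $R_b$ be the surgered link. Suppose that $f$ embeds $a$ as an arc $\alpha$. At each end of $a$ starts a second lift of $\alpha$; call these lifts $a'$ and $a''$. We say that $f$ is \emph{clean along $b$} if $a'$ and $a''$ meet $R$ only at their starting points.

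In that case $f$, restricted to a neighborhood of $a'\cup a\cup a''$, is isomorphic to $P\colon W\to U$. By twisting about $\alpha$ we can choose the isomorphism to carry $b$ to $b_\eps$, for either prescribed sign $\eps$. Replacing $P$ by $P_\eps$ defines
\[f^{b,\eps}\in X(R_b).\]
The isomorphism is unique up to isotopy and the group generated by $(z,t)\mapsto(-z,t)$ and $(z,t)\mapsto(\bar z,1-t)$. These symmetries commute with $P_\eps$, so $f^{b,\eps}$ is well defined.

\begin{lem}\label{lem:local}
Let $f$ be clean along $b$.
\begin{itemize}
\item[\rm(a)] $(f^{b,\eps})^{b^*,-\eps}=f$.
\item[\rm(b)] Let $b'$ be $b$ with a half twist added. There is a band $b''$, obtained by adding a half twist to $b^*$, such that $(f^{b,\pm})^{b'',\pm}=f^{b',\pm}$ for a suitable choice of the three signs.
\item[\rm(c)] Let $F\subset M\times[0,1]$ be the trace of the surgery on $b$. The Pontryagin number of $E_F$ relative to $\varphi(f)$ and $\varphi(f^{b,\eps})$ is $2\eps$, up to a universal sign. Hence $\varphi(f^{b,+})$ and $\varphi(f^{b,-})$ differ by a fixed generator of $\pi_3(SO(3))$.
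\end{itemize}
\end{lem}

\begin{proof}
Assign slope $k$ to the tangle with $k$ half twists. A half twist about the core changes slope $1/x$ to $1/(x+1)$, both in $W$ and in $U$. So the moves along bands with core $a$ produce ramification and branch tangles of slopes
\[\frac1{\eps+j}\quad\text{and}\quad\frac3{\eps+3j}\qquad(\eps=\pm1,\ j\in\Z).\]
Every branch slope at distance $3$ from $0$ occurs. By Cerf's theorem, the branch slope determines the covering $W\to U$ up to isotopies of $W$ and $U$ relative to the boundary.

The map $P_\eps$ is clean along the dual band, so the same remarks apply to it. In particular, inserting the opposite twists gives (a). For (b) we may normalize the ramification slopes of $b$ and $b'$ to be $1$ and $\infty$, in some order. These occur with branch slopes $3$ and $3/2$, which are at distance $3$ from each other. So one move, along a band with the core of $b^*$, takes either covering to the other. The ramification slopes show that this band differs from $b^*$ by a half twist.

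For (c), let $\Phi\colon M\times[0,1]\to S^3\times[0,1]$ be the trace of the homotopy $c_s$. Its derivative identifies $E_F$ with the trivial bundle $\Phi^*T(S^3\times[0,1])$, except at the saddle. There $\Phi$ is the map $(z,c)\mapsto(z^3-3cz,c)$, and the complex orientation is the given one for exactly one value of $\eps$. Use the coordinates $z$ and $w=z^2-c$, so that $F=\{w=0\}$. In the frame $e_1=(3,0)$, $e_2=(3z,-1)$ we have
\[d\Phi(\partial_z)=we_1-2ze_2,\qquad d\Phi(\partial_w)=e_2.\]
On the sphere $|z|^2+|w|^2=1$, the normal field $n=\partial_w+\frac12\bar z\,\partial_z$ satisfies $d\Phi(n)=w(\frac12\bar ze_1+\bar we_2)$. The frame $(\partial_z,n/w)$ of $E_F$ is homotopic to $(\partial_z,\partial_w/w)$, which extends over the ball. In this frame the identification has matrix
\[\begin{pmatrix}w&\bar z/2\\-2z&\bar w\end{pmatrix},\]
a generator of $\pi_3(SL_2(\mathbb C))$. It contributes $\pm1$ to $c_2$, and so $\mp2$ to $p_1$. The sign changes with the orientation.
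\end{proof}

\section{Deformations near a graph}\label{sec:deform}

In this section $\Gamma\subset M$ is a finite graph, and ``rel $\Gamma$'' means constant on some neighborhood of $\Gamma$. A \emph{box} is a cube $Z\subset S^3$ with coordinates $(x,x',y)$, of which $y$ is vertical. A \emph{rising path} is a path in $M$ that $f$ maps homeomorphically onto a vertical segment traversed upwards. At a point of $R$ it may continue in either sheet. We write $p\prec p'$ if a nonconstant rising path leads from $p$ to $p'$.

\subsection{Changing heights}

Write $f=(g,\eta)$ on $f^{-1}(Z)$, where $\eta$ is the vertical coordinate. A \emph{height} is a function that equals $\eta$ near $f^{-1}(\partial Z)$ and is locally of the form $\theta\circ f$ with $\partial\theta/\partial y>0$. Heights form a convex set. So a height $\eta'$ on $f^{-1}(Z)$ defines a covering $(g,\eta')$ that is regularly homotopic to $f$. It has the same relation $\prec$.

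In the next lemma we assume that only finitely many points of $R\cup\Gamma$ lie over each vertical segment. For $R$ this holds by general position, also in one-parameter families.

\begin{lem}\label{lem:push}
Let $\eta'$ be the germ of a height along $\Gamma\cap f^{-1}(Z)$, such that $(g,\eta')$ keeps interior points in the interior of $Z$. Suppose that $\eta'(p)<\eta'(p')$ whenever $p,p'\in\Gamma$ and $p\prec p'$. Then $\eta'$ extends to a height on $f^{-1}(Z)$. In a one-parameter family the extensions can be chosen continuously, and can be prescribed at the two ends.
\end{lem}

\begin{proof}
Extensions can be patched by a partition of unity in $x$, $x'$ and the parameter. So it suffices to work near the preimage of one vertical segment. This preimage is a finite graph, whose vertices are its end points and its points in $R\cup\Gamma$. The vertices are partially ordered by $\prec$, and the prescribed values are strictly increasing. Extend them to a strictly increasing function on all the vertices. Take the germ $\eta+\mathrm{const}$ at each vertex where none is prescribed, and interpolate monotonically along the edges.
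\end{proof}

\subsection{Fingers}

Fix the germ of the covering along $\Gamma$. We consider two configurations in a box.
\begin{itemize}
\item[(L)] $\Delta$ is a lens $\{(x,0,y):0\leq x\leq1,\ 0\leq y\leq\lambda(x)\}$, where $\lambda$ vanishes exactly at $0$ and $1$. The part of $\Gamma$ over $\Delta$ consists of two disjoint arcs of marked points $u(x)$ and $v(x)$. They miss $R$ and lie over the top and bottom edges respectively.
\item[(C)] $\Delta$ is one vertical segment. A point $u\in\Gamma\setminus R$ is marked over its top. One point of $\Gamma$, or two points of $\Gamma\setminus R$, are marked over its bottom. The only other part of $\Gamma$ allowed over $\Delta$ is one lift of $\Delta$ that starts at a marked bottom point and misses $R$ and $u$.
\end{itemize}
The maximal vertical segments of $\Delta$ are its \emph{chords}. A chord is \emph{blocked} if a rising path leads from a marked point over its bottom to the marked point over its top. A covering is \emph{unblocked} if no chord is blocked. In case (L), chords close to the tips are never blocked.

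\begin{lem}\label{lem:finger}
\begin{itemize}
\item[\rm(a)] Every covering is regularly homotopic rel $\Gamma$ to an unblocked one. This can be done simultaneously for several disjoint configurations.
\item[\rm(b)] If $d\geq4$, two unblocked coverings that are regularly homotopic rel $\Gamma$ are regularly homotopic rel $\Gamma$ through unblocked coverings.
\end{itemize}
\end{lem}

\begin{proof}
Call a point of $R\setminus\Gamma$ over $\Delta$ a \emph{puncture}. In a generic regular homotopy rel $\Gamma$, all but finitely many times are \emph{ordinary}. This means that the covering is generic and that
\begin{itemize}
\item in case (L), each chord carries at most one puncture, and none at its ends;
\item in case (C), there are no punctures.
\end{itemize}
At the remaining times one chord may carry one more puncture or, in case (L), a single puncture at one of its ends.

Number the sheets along the top of $\Delta$, continuing arbitrarily through a puncture. Denote the sheet of the marked top points by $u$, and call the other $d-1$ sheets \emph{partners}. A partner is \emph{free} at a chord if its point over the top of the chord is not in $R$ and is not reached by a rising path from a marked bottom point. Being free is an open condition, and being blocked is a closed one. Each puncture increases the number of reachable sheets by at most one. At a blocked chord $u$ is one of the reachable sheets, so there:
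\begin{itemize}
\item[(i)] at any time, at least $d-3$ partners are free;
\item[(ii)] at an ordinary time, at least $d-2$ partners are free;
\item[(iii)] in case (L), all partners are free if the chord has no puncture.
\end{itemize}

Let $I$ be a closed interval of chords along which the partner $l$ is free. (In case (C), thicken $\Delta$ to a narrow rectangle.) Take an arc $\gamma\subset\Delta$ crossing these chords, so close to the top that neither $u$ nor $l$ is ramified above it. Join $\gamma$ to a point of $f(R)$ by an arc outside $\Delta\cup f(\Gamma)$. Loops in the complement of $f(R)$ can be pushed off $\Delta$, and the monodromy is all of $\CS_d$. So we can choose this arc to make $u$ and $l$ the two sheets that meet at its end.

Working in these two sheets only, drag the branch curve along the arc and through $\Delta$. Then spread the two new punctures to the ends of $\gamma$. This is a regular homotopy rel $\Gamma$, which we call inserting a \emph{finger} with partner $l$ over $I$. Afterwards, a rising path that crosses $\gamma$ in one of the sheets $u,l$ is switched to the other. Over an end chord of $I$ the switch is optional.

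A \emph{repair} is a finite set of disjoint fingers such that the intervals belonging to any one partner are disjoint, and the interiors of all the intervals cover the blocked chords.

We claim that a repaired covering is unblocked. Follow a rising path from a marked bottom point. Its first switch cannot be from a partner $l$ to $u$, because $l$ was free. If the first switch is from $u$ to $l$, the path stays in $l$, because the other fingers over that chord have other partners. If there is no switch and the path ends in $u$, then the chord was blocked. It then lies in the interior of some interval, where a switch is forced. This proves the claim.

A repair exists whenever every blocked chord has a free partner. So (ii) proves (a), since the fingers can avoid any other configuration.

Now let $d\geq4$. We show that at an ordinary time any two repairs are connected through repairs. By general position we may assume that all their fingers are disjoint and lie in a collar of the top that has no punctures. In case (C) there is nothing to do if the chord is not blocked, since all fingers can be withdrawn. Otherwise enlarge both repairs to use all the free partners. There are at least two of these, so the fingers can be exchanged one partner at a time.

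In case (L), lengthen the intervals of both repairs and add new ones. By (ii) and (iii), we can continue until each partner $l$ covers all the blocked chords except for small neighborhoods of two kinds of chord:
\begin{itemize}
\item punctured chords at which $l$ is not free;
\item finitely many chords that separate consecutive intervals of $l$.
\end{itemize}
Choose the chords of the second kind unpunctured and all distinct, over all partners and both repairs. Then each blocked chord is covered, in both repairs, by all the partners with at most one exception. Now, for one partner at a time, withdraw its fingers of the first repair and insert those of the second. At every moment each blocked chord is covered by at least $d-3\geq1$ other partners. (Redundant covers of this kind are familiar from dimension theory \cite{Os}.)

Finally, let $f_s$ be a generic regular homotopy rel $\Gamma$ with unblocked ends. By (i) there is a repair at every time $s$, and it continues to a repair at all nearby times. Cover $[0,1]$ by finitely many such time intervals, and change repairs at ordinary times in the overlaps. Using the empty repair at $s=0$ and $s=1$ proves (b).
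\end{proof}

\subsection{Fixing a germ}

\begin{lem}\label{lem:points}
Let $f_0$ and $f_1$ be regularly homotopic coverings that agree near an arc joining $r_0,r_1\in R$, with $f_0(r_0)\neq f_0(r_1)$. Then they are regularly homotopic rel $\{r_0,r_1\}$.
\end{lem}

\begin{proof}
We may assume that $f_s(r_0)\neq f_s(r_1)$ for all $s$. The germ of $f_s$ at $r_i$ is determined, up to a contractible choice, by a point of the frame bundle $SO(4)$ of $S^3$. After composing with a loop of rotations, the loop of frames at $r_0$ is constant. The derivatives along the arc give a free homotopy from this loop to the loop at $r_1$. So the latter is contractible, and it is also contractible in the frame bundle of $S^3\setminus f_0(r_0)$. The loop of pairs of germs is therefore contractible, and isotopy extension in $S^3$ removes it.
\end{proof}

Let $\Gamma_0\subset\Gamma$ be a subgraph containing a neighborhood of $\Gamma\cap R$ in $\Gamma$, such that $\Gamma\setminus\Gamma_0$ is a union of open arcs. Let $e$ be the germ along $\Gamma$ of a map to $S^3$ with the local form of a covering ramified along $R$. Assume that $e(\Gamma)$ is a graph. Assume also that each of its points has either one preimage in $\Gamma$, or two preimages, both off $R$ and in the interior of $\Gamma_0$.

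\begin{lem}\label{lem:graph}
Let $d\geq4$.
\begin{itemize}
\item[\rm(a)] Suppose that $f=e$ near $\Gamma_0$, and that along each arc of $\Gamma\setminus\Gamma_0$ the derivatives of $f$ and $e$ are homotopic relative to the ends. Then $f$ is regularly homotopic to a covering with germ $e$.
\item[\rm(b)] Two coverings with germ $e$ that are regularly homotopic rel $\Gamma_0$ are regularly homotopic rel $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\CJ$ be the space of germs along $\Gamma$ that equal $e$ near $\Gamma_0$ and are immersions along the arcs. By the Smale--Hirsch theorem \cite{Sm,Hir}, the derivative is a weak equivalence from $\CJ$ to a product of loop spaces of $SO(4)$, one for each arc. Since $\pi_2(SO(4))=0$, each component of $\CJ$ is simply connected.

Call $j\in\CJ$ \emph{regular} if it has no double points on $\Gamma$ other than those of $e$. The other germs form the following strata.
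\begin{itemize}
\item In codimension $1$, an arc crosses an arc, or an edge of $e(\Gamma_0)$, at one point.
\item In codimension $2$, there are two such crossings, or an arc passes through a vertex of $e(\Gamma_0)$.
\item All other degenerations have codimension at least $3$.
\end{itemize}
For regular $j$, let $G(j)$ be the set of coverings with germ $j$, modulo regular homotopy rel $\Gamma$. Isotopy extension in $S^3$ makes $G$ a local system over the regular germs.

Consider a wall of codimension $1$. Choose a box about the crossing in which the moving arc passes downwards through the other strand. Before the passage, the vertical segment between the two strands is a configuration (C). By Lemma~\ref{lem:finger}, each class in $G(j)$ has an unblocked representative, unique up to homotopy through unblocked ones. For such a representative the points of $\Gamma$ whose heights change order are not related by $\prec$. So Lemma~\ref{lem:push} lowers the arc to the other side of the wall, and the resulting class is well defined. The relation $\prec$ is unchanged, so the same construction in the opposite direction is the inverse.

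We can thus transport classes along generic paths in $\CJ$, and the transport is realized by regular homotopies. This proves (a).

Conversely, a regular homotopy rel $\Gamma_0$ whose germs form a generic path realizes the transport along that path. Indeed, when it crosses a wall, the points of $\Gamma$ with a common image are distinct in $M$, so the short chord between the strands is not blocked.

The monodromy around a stratum of codimension $2$ is trivial. To see this, take a class at a nearby regular germ. Unblock the one or two short chords involved, by Lemma~\ref{lem:finger}(a), and use Lemma~\ref{lem:push} to reach a covering whose germ lies on the stratum. Small perturbations of this covering realize all nearby germs continuously. They give a closed loop of coverings, through the given class, over a small loop around the stratum.

So every loop in $\CJ$ has trivial monodromy, which proves (b).
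\end{proof}

A \emph{fold} is a double covering $e\colon T\to U$ of a ball $U\subset S^3$ by a solid torus $T\subset M$, branched over a rational tangle. The core $K$ of $T$ is the preimage of an arc $\alpha$ joining the two strands. It consists of two lifts $K_1,K_2$ of $\alpha$, which meet at two ramification points $r_0,r_1$.

\begin{prop}\label{prop:fold}
Let $d\geq4$, and let $e$ be a fold with core $K$.
\begin{itemize}
\item[\rm(a)] After an isotopy of $M$ and a regular homotopy, any covering equals $e$ near $K$.
\item[\rm(b)] Two regularly homotopic coverings that equal $e$ near $K$ are regularly homotopic rel $K$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a box in which $\alpha$ is horizontal. Given small balls $B_i$ about $r_i$, we \emph{open} $e$ by raising a neighborhood of $K_1$ by a small amount $\lambda$. Here $\lambda$ is positive exactly on a subarc of $K_1$ with one end inside $B_0\setminus R$ and the other inside $B_1\setminus R$. The resulting germ $\hat e$ maps $K$ onto the boundary of a lens with two doubled tails.

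This is a configuration (L). Lemma~\ref{lem:graph} also applies to $\hat e$, with $\Gamma=K$ and with $\Gamma_0\subset B_0\cup B_1$ a neighborhood in $K$ of the doubled part. The opening can be made in two stages, the first supported in $B_0\cup B_1$ and the second rel $\Gamma_0$. By Lemma~\ref{lem:push}, an unblocked covering with germ $\hat e$ can be \emph{closed} to one with germ $e$, and this can be done along paths.

For (a), move $R$ so that it meets $K$ only at $r_0,r_1$ and agrees there with the ramification set of $e$. After a perturbation and an isotopy of $S^3$, we have $f=e$ on small balls $B_0,B_1$. Along each $K_i$ the derivatives of $f$ and $e$ differ by an element of $\pi_1(SO(3))$. This element changes when $R$ is pushed across $K_i$, so we may assume that it vanishes. Perform the first stage of the opening, obtain the germ $\hat e$ by Lemma~\ref{lem:graph}(a), unblock by Lemma~\ref{lem:finger}(a), and close.

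For (b), use Lemma~\ref{lem:points} to make the regular homotopy constant on balls $B_0,B_1$. Apply the first stage of the opening to the whole homotopy, and the second stage to its two ends. The opened ends are unblocked and are regularly homotopic rel $\Gamma_0$. By Lemmas~\ref{lem:graph}(b) and~\ref{lem:finger}(b), they are regularly homotopic rel $K$ through unblocked coverings. Close this path, using the original coverings at its ends.
\end{proof}

\section{The action of bands}\label{sec:bands}

\subsection{Bands}

\begin{prop}\label{prop:band}
Let $b$ be a band on $R$. Every class in $X(R)$ contains a covering $f$ that is clean along $b$. If $d\geq4$, then $f^{b,\eps}$ depends only on the class of $f$.
\end{prop}

\begin{proof}
After a perturbation, $f$ embeds the core $a$ as an arc $\alpha$. Let $r_0,r_1$ be the ends of $a$ at which $a',a''$ start, and let $\Gamma$ be the union of $a$ with short initial segments of $a'$ and $a''$. Regard the part of $\alpha$ not covered by these two segments as a chord of type (C). Mark the end of the segment of $a'$ over its top. Over its bottom, mark the end of the segment of $a''$ and the point of $a$. A clean covering is unblocked, and an unblocked covering without punctures is clean. So Lemma~\ref{lem:finger}(a) proves the first assertion.

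Let $f_0$ and $f_1$ be clean and regularly homotopic. After an isotopy of $S^3$ they agree near $a$. By Lemma~\ref{lem:points} we may take the homotopy constant near $r_0$ and $r_1$, and we choose the two short segments in that neighborhood. Lemmas~\ref{lem:graph}(b) and~\ref{lem:finger}(b) then give a regular homotopy rel $\Gamma$ through unblocked coverings. Generically these are clean except at finitely many times, when one puncture lies on $a'$ or on $a''$. It cannot lie on both, since the chord is not blocked.

Say the puncture lies on $a'$. Just before that time, drag the branch point $f(r_1)$ along $\alpha$, in the two sheets of $a$ and $a''$ only, until it is close to $f(r_0)$. This shortens $\alpha$ and $a'$, and keeps the covering clean. Continue the homotopy with $\alpha$ shortened, so that the puncture now misses $a'$. Then undo the dragging. We obtain a path of clean coverings, and $f^{b,\eps}$ is constant along such a path.
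\end{proof}

For the rest of this section let $d\geq4$. We now have maps $b^\eps\colon X(R)\to X(R_b)$, which are natural under isotopies of $M$. They are bijections by Lemma~\ref{lem:local}(a). The maps of disjoint bands commute, because we can choose a covering that is clean along both and gives their cores disjoint images.

\begin{lem}\label{lem:tau}
The bijection $\tau=(b^-)^{-1}b^+$ of $X(R)$ does not depend on $b$. It commutes with isotopies and with all band maps, and it changes $\varphi$ by a fixed generator of $\pi_3(SO(3))$.
\end{lem}

\begin{proof}
Write $\tau_b$ for the moment. Call a band \emph{trivial} if it lies flat along the free edge of a half disk attached to the link. Trivial bands on the same component are isotopic, so they give the same map.

Let $c$ be a parallel copy of $b$. Let $b_0$ be a small trivial band next to either foot of $b$, on the side away from $c$. On $R_c$ the bands $b$ and $b_0$ are both trivial and lie on the same component. Therefore
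\[c^+\tau_b=\tau_bc^+=\tau_{b_0}c^+=c^+\tau_{b_0},\]
and so $\tau_b=\tau_{b_0}$ on $X(R)$. Since a band can join any two components, all the maps $\tau_b$ coincide. To see that $\tau$ commutes with a given band map, compute $\tau$ with a disjoint band. The last assertion is Lemma~\ref{lem:local}(c).
\end{proof}

Let $Y(R)$ be the set of $\tau$--orbits in $X(R)$. The maps $b^+$ and $b^-$ induce the same bijection $Y(R)\to Y(R_b)$, which we denote by $b$.

\subsection{Spanning surfaces}

Let $\xi\in H^1(M\setminus R;\Z/2)$ be $1$ on meridians. There is a unique class $\xi_b$ of the same kind for $R_b$ that agrees with $\xi$ outside a ball around $b$. Clearly $\xi(f^{b,\eps})=\xi(f)_b$.

\begin{prop}\label{prop:surface}
There are a set $Y$ and bijections $\rho_\xi\colon Y(R)\to Y$, one for each such pair $(R,\xi)$, which are compatible with isotopies and satisfy $\rho_{\xi_b}\circ b=\rho_\xi$.
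\end{prop}

\begin{proof}
We first define a bijection $\rho_S$ for each spanning surface $S$, and then show that it depends only on the class of $S$.

\emph{Connected surfaces.} Let $S$ be connected, and let $D$ be a disk in its interior. Build $S$ from $D$ by attaching bands and a collar. This gives a bijection $Y(\partial D)\to Y(\partial S)$. Any two such decompositions are related by isotopies and handle slides. The order of the bands is irrelevant, because they commute. A slide of the last band over the others is an isotopy of that band on the boundary of the rest. So the bijection depends only on $(S,D)$, and it is natural under isotopy.

The sets $Y(\partial D)$ form a local system over the connected space of disks in $M$. Every loop of disks is homotopic to one that runs along the core of an embedded annulus or M\"obius band $S$. This motion extends to an isotopy that preserves $S$ and fixes $\partial S$, so the monodromy is trivial. All the sets $Y(\partial D)$ are thus identified with one set $Y$. We obtain bijections $\rho_S\colon Y(\partial S)\to Y$, compatible with isotopies, such that
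\begin{equation}\label{eq:attach}
\rho_{S\cup b}\circ b=\rho_S
\end{equation}
for every band $b$ attached to $S$.

\emph{Tubes.} Suppose that a tube is added to $S$ along an arc. Slide the feet of the tube close to $\partial S$. The result is then isotopic to the surface obtained by attaching a band $b$ along the arc, followed by the dual band $b^*$ arched over $b$ to complete the tube. This isotopy takes place in a ball that meets $\partial S$ in a rational tangle. By \eqref{eq:attach} and Lemma~\ref{lem:local}(a), the tube does not change $\rho_S$.

For a disconnected $S$, define $\rho_S$ by adding tubes until $S$ is connected. Two systems of tubes can be made disjoint and added together, so the choice does not matter. Formula \eqref{eq:attach} and invariance under tubes persist. Adding a small sphere does not change $\rho_S$ either, since tubing it to $S$ gives a surface isotopic to $S$ relative to the boundary.

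\emph{Crosscaps.} Let $b\subset S$ be a neighborhood of a small arc that cuts a half disk off $S$, and let $S_1$ be $S$ with $b$ removed. Take $b'$ and $b''$ as in Lemma~\ref{lem:local}(b). Then $S=S_1\cup b^*$, and $S_2=S_1\cup b''$ is isotopic to $S$ by turning the half disk over. By \eqref{eq:attach} and Lemma~\ref{lem:local},
\[\rho_{S_2}\circ b'=\rho_{S_2}\circ b''\circ b=\rho_{S_1}\circ b=\rho_S.\]
On the other hand, we can rotate $S$ locally about $R$ until $b'$ is attached to it from outside. Their union $S_3$ also satisfies $\rho_{S_3}\circ b'=\rho_S$. Hence $\rho_{S_2}=\rho_{S_3}$.

The surfaces $S_2$ and $S_3$ have the same boundary and agree outside a small ball. In that ball $S_2$ is a half disk and $S_3$ is a half twisted M\"obius band, of either handedness. So the framing that a spanning surface induces on any component of $R$ can be changed by $\pm2$, without changing its class or its bijection.

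\emph{Surfaces with the same class.} We follow the argument of \cite{GL}. Let $S$ and $S'$ have the same class $\xi$. Their framings agree mod $2$, so we may assume that $S=S'$ near $R$. The mod $2$ cycle $S+S'$ in the exterior $N$ of $R$ is then homologous to a sum of boundary tori. Spinning $S$ once about a component of $R$ is an isotopy fixing $R$, and it adds the corresponding torus. So we may assume that $S+S'$ bounds in $N$.

The maps $N\to\mathbb{RP}^\infty$ dual to $S$ and $S'$ are now homotopic relative to $\partial N$. Transversality gives a cobordism in $N\times[0,1]$ that is a product along $\partial N$. Its levels change by isotopy and by the addition or removal of tubes and small spheres. Hence $\rho_S=\rho_{S'}$, and we call this map $\rho_\xi$.

Finally, let $b$ be any band on $R$. In a ball around $b$ the class $\xi$ is determined by its values on meridians. So it has a spanning surface that meets this ball in two half disks to which $b$ is attached. Now \eqref{eq:attach} gives $\rho_{\xi_b}\circ b=\rho_\xi$.
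\end{proof}

A \emph{chain} is a finite sequence of regular homotopies, isotopies of $M$, and replacements $f\mapsto f^{b,\eps}$ of clean coverings. It keeps track of the maps $M\to S^3$ themselves, and not only of their colored links. The definition also makes sense for $d=3$.

\begin{cor}\label{cor:cancel}
Let $d\geq 4$, and let $f$ and $f'$ be ramified along the same link, with $\varphi(f)=\varphi(f')$. If they are joined by a chain, then they are regularly homotopic.
\end{cor}

\begin{proof}
The element $\rho_{\xi(f)}(f)\in Y$ is constant along a chain, and $\xi(f)=\xi(f')$. So $f'=\tau^jf$ in $X(R)$ for some $j$. Comparing framings gives $j=0$.
\end{proof}

\section{Moves}\label{sec:moves}

\subsection{Move $\CP$ alone}

\begin{lem}\label{lem:realize}
Let $d\geq3$. Let $f$ be a covering ramified along $R$, and let $\varphi'$ be a branched framing of $(M,R')$, with $R'$ nonempty. Then a chain joins $f$ to a covering with ramification link $R'$ and framing $\varphi'$.

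Suppose moreover that $f$ restricts to a fold on a solid torus, in which $R=R'$ and $\xi(f)=\xi(\varphi')$. Then the chain can be taken rel the core of that torus.
\end{lem}

\begin{proof}
Choose spanning surfaces $S$ and $S'$ for $\xi(f)$ and $\xi(\varphi')$, agreeing in the solid torus if there is one. Outside the torus, $S+S'$ is a mod $2$ chain with boundary $R+R'$. Represent it by an embedded cobordism in $M\times[0,1]$ that is a product over the torus, with its minima first and its maxima last. Replace each minimum by splitting a small circle off the link with a trivial band and carrying it along an arc to its place. Treat the maxima in the reverse way.

We obtain a sequence of isotopies and band surgeries from $(R,\xi(f))$ to $(R',\xi(\varphi'))$. The first assertion of Proposition~\ref{prop:band} realizes it by a chain. By general position, the images of the cores and all the fingers can avoid the image of the core of the torus.

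The framing now differs from $\varphi'$ by an element of $\pi_3(SO(3))$. By Lemma~\ref{lem:local}(a) and (c), passing from $f$ to $(f^{b,\eps})^{b^*,\eps}$ restores the link and changes the framing by $\eps$ times a fixed generator. Repeating this finishes the proof.
\end{proof}

Theorem~\ref{thm:BP} joins $f$ by a chain to $f'\circ k$ for some diffeomorphism $k$ of $M$. To apply Corollary~\ref{cor:cancel} we need to take $k$ to be the identity.

\begin{prop}\label{prop:chain}
For $d\geq4$, any two coverings $f,f'\colon M\to S^3$ are joined by a chain.
\end{prop}

\begin{proof}
We use induction on the number of components in a surgery description of $M$. For $M=S^3$, apply Theorem~\ref{thm:BP} and Cerf's theorem.

Otherwise, replacing some solid torus $T\subset M$ by another solid torus $T'$ gives a manifold $M'$ for which the proposition is known. As in \cite{Mo75}, the elliptic involution of the boundary torus extends over both $T$ and $T'$. So there are folds $e\colon T\to U$ and $e'\colon T'\to U$ that agree near the boundary. A fold can be shrunk into any neighborhood of its core. By Proposition~\ref{prop:fold}(a), we may therefore assume that $f=f'=e$ on $T$. Replacing $e$ by $e'$ gives coverings $g,g'\colon M'\to S^3$.

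Let $K'$ be the core of $T'$. Lemma~\ref{lem:realize} joins $g$, rel $K'$, to a covering $g''$ with the same ramification link and framing as $g'$. By induction, a chain joins $g''$ to $g'$. They are then regularly homotopic by Corollary~\ref{cor:cancel}, and regularly homotopic rel $K'$ by Proposition~\ref{prop:fold}(b).

We have found a chain from $g$ to $g'$ that is constant near $K'$. Undoing the surgery in that neighborhood turns it into a chain from $f$ to $f'$.
\end{proof}

\begin{thm}\label{thm:main}
Let $d\geq4$. Two $d$--colored links are related by colored isotopy and move $\CP$ if and only if their triples $(M,R,\varphi)$ are diffeomorphic. Every triple consisting of a closed connected oriented $3$--manifold, a nonempty link in it and a branched framing occurs.

For $d=3$ the triple is not a complete invariant.
\end{thm}

\begin{proof}
The triple is invariant under regular homotopy. Conversely, use a diffeomorphism of triples to regard the two coverings as maps from the same $M$, with the same $R$ and $\varphi$. They are joined by a chain by Proposition~\ref{prop:chain}, so they are regularly homotopic by Corollary~\ref{cor:cancel}. Every triple occurs by Lemma~\ref{lem:realize}, applied to any $d$--fold covering $M\to S^3$.

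In degree $3$ there are no moves $\CP$. Montesinos \cite{Mo85} found two $3$--colored links that represent $\#^4(S^1\times S^2)$ and are not related by isotopy and move $\CM$. By Lemma~\ref{lem:realize}, moves $\CM$ turn the first into a link with the same triple as the second. That link is not isotopic to the second.
\end{proof}

\subsection{Counting moves $\CM$}

\begin{thm}\label{thm:linear}
For each $d\geq4$ there is a constant $C_d$ with the following property. Any two connected $d$--colored diagrams that have at most $n$ crossings and represent the same oriented manifold are related by colored isotopy, moves $\CP$, and at most $C_d\,n$ moves $\CM$. No sublinear bound holds, even for a fixed manifold.
\end{thm}

To control the framing we use a branched version of the Hirzebruch defect (see \cite{KM} for the unbranched one). Let $\lambda$ be a normal line field along $R$, that is, a framing of $R$ with half twists allowed. Choose a compact oriented $4$--manifold $N$ bounded by $M$, and a surface $F\subset N$ bounded by $R$. Put
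\[h(\varphi,\lambda)=p_1(E_F,\varphi)-3\sigma(N)-3e(F,\lambda),\]
where $e(F,\lambda)$ is the relative normal Euler number. Here $M$ may be disconnected.

For a closed pair $(N,F)$ we have $p_1(E_F)=p_1(N)+3e(F)$. Indeed, the two bundles differ only near $F$, where $\nu$ is replaced by $\nu^{(2)}$. If $F$ is oriented, the difference of the Pontryagin classes is the product of the Thom class with $c_1(\nu^{(2)})+c_1(\nu)=3c_1(\nu)$. The general case follows by passing to the orientation double cover of $F$. By the signature theorem and Novikov additivity, $h$ is therefore a diffeomorphism invariant of $(M,R,\varphi,\lambda)$.

The map $\tau$ changes $h$ by $\pm4$, with a fixed sign, and a full twist of $\lambda$ changes it by $\pm3$. Let $\lambda_S$ be the framing induced by a spanning surface $S$. A pushed-in copy of $S$ has Euler number $0$ relative to $\lambda_S$. So, by Lemma~\ref{lem:local}(c), a move that cuts $S$ along an arc changes $h(\varphi,\lambda_S)$ by $\pm2$.

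For a colored diagram $D$, with transitive monodromy or not, let $h(D)$ be the value of $h$ for the lift of the blackboard framing. From now on, constants in $O(n)$ depend only on $d$.

\begin{lem}\label{lem:defect}
If $D$ is a connected $d$--colored diagram with $n\geq1$ crossings, then $h(D)=O(n)$.
\end{lem}

\begin{proof}
Suppose that $D'$ is obtained from $D$ by replacing a tangle diagram $t$ with a tangle diagram $t'$ that has the same colored ends. Let $D''$ be the union of $t$ with the reflection of $t'$. Glue together the products with an interval of $t$, of $t'$ and of their common complement. This gives a colored surface in $S^4$ minus three balls, bounded by the three links.

The blackboard framings extend over this surface, so the Euler number term of its covering vanishes. The Pontryagin number is $d$ times a universal constant. By Wall's theorem \cite{Wa}, the signature is at most, in absolute value, the first Betti number of the preimage of the sphere around $t$. Hence $|h(D)-h(D')|$ is bounded in terms of $d$, $t$ and $t'$. It now suffices to reduce $D$ to the empty diagram by $O(n)$ replacements from a finite list depending on $d$.

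Label each of the $n+2$ regions of $D$ by the product of the colors crossed on a path from a fixed region. This is well defined by the Wirtinger relations. In each region insert at most $d-1$ concentric colored circles, so that the central disk has label $1$. Push the circles close to the boundary of the region.

Along each of the $2n$ edges of $D$ there are now at most $2d-1$ parallel strands, whose colors have product $1$. By the classification of simple coverings of $S^2$ \cite{BE}, a braid turns such a sequence of colors into pairs of equal colors. So the sequence bounds a colored tangle, and we fix one for each sequence. Cut the parallel strands along each edge, and cap off both sides with this tangle and its reflection. The diagram falls into $n$ disjoint pieces from a finite list. Delete them one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Identify the two covering manifolds with $M$ by any diffeomorphism, and let $f$ be either of the two coverings. On each boundary torus of the exterior of $R$, the class $\xi(f)$ is dual to a longitude. We may take this longitude within one twist of the blackboard framing.

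The diagram gives a triangulation of the exterior of $R$ with $O(n)$ tetrahedra, in which these longitudes are normal curves meeting each edge at most once. Extend their dual cocycle to a simplicial cocycle representing $\xi(f)$. The corresponding normal surface has at most one disk in each tetrahedron. Extend it to $R$ by annuli, and connect its components by tubes. We obtain a connected spanning surface $S$ for $\xi(f)$ with first Betti number $O(n)$. Since $R$ has $O(n)$ components, Lemma~\ref{lem:defect} gives $h(\varphi(f),\lambda_S)=O(n)$.

Cut $S$ down to a disk along $O(n)$ arcs. By Proposition~\ref{prop:band}, each cut is realized by isotopy, moves $\CP$ and one move $\CM$. The resulting covering is ramified along the boundary of the disk, and its class $\xi$ is that of the disk. Its invariant $h$, for the framing of the disk, is still $O(n)$.

Do this for both coverings, and make the two disks coincide by an isotopy. The two branched framings then differ by $j$ times a generator of $\pi_3(SO(3))$, where $4|j|$ is the difference of the values of $h$. So $j=O(n)$. A further $2|j|$ moves $\CM$ make the framings equal, and Theorem~\ref{thm:main} gives the upper bound.

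For the lower bound, fix a connected diagram of $M$ that contains two parallel strands colored $(ij)$ and $(jk)$. At $m$ consecutive places, replace them by the three-crossing tangle of slope $3/2$. Each replacement is a move $\CM$, by the proof of Lemma~\ref{lem:local}. The new diagram has $3m$ more crossings and at least $m-1$ components. Move $\CP$ preserves the number of components, and move $\CM$ changes it by at most one. So returning to the fixed diagram takes at least $m-\mathrm{const}$ moves $\CM$.
\end{proof}

\begin{rem}
The argument gives no bound on the number of moves $\CP$ or of Reidemeister moves. We also leave open whether $C_d$ can be chosen independent of $d$.
\end{rem}

\end{document}
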